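# Multi-mode EIT cooling into an exact dark state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooling by electromagnetically induced transparency (EIT), including double-bright EIT (D-EIT), relies on a state that is dark only for an ion at rest. We show that three phase-matched running waves create a state that is exactly dark for the moving ion. With $M+3$ internal levels it exists for $M$ modes of arbitrary distinct frequencies, at any Lamb-Dicke parameter $\eta$, linewidth and laser intensity. This pure state is the only stationary state of the full master equation with photon recoil, and ramping down one laser converts it into the motional ground state. For small $\eta$ we prove that it is approached at the Lamb-Dicke cooling rate, up to an error exponentially small in $1/\eta^2$. Earlier interference schemes cancel the blue sideband at one frequency and to leading order in $\eta$. An implementation in $^{40}$Ca$^+$ and the limitations of the scheme are discussed.

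## I. Introduction

Quantum logic, quantum simulation and optical clocks with trapped ions require several motional modes to be near their ground state at once. EIT cooling [1] suppresses carrier scattering with a dark resonance and enhances the red sideband with a bright one. Scharnhorst *et al.* [2] added a second bright resonance and cooled all three modes of a $^{40}$Ca$^+$ ion in one pulse. Tripod schemes [3] and parallel EIT resonances [4] have since been applied to large crystals. Blue-sideband scattering remains in these methods. For D-EIT, the Lamb-Dicke theory of Ref. [2] gives $n_{\rm ss}\simeq\gamma^2/(4\Delta^2+\gamma^2)$ at half width $\gamma$ and detuning $\Delta$. That work also found that the dark state is depleted beyond the Lamb-Dicke limit and by hot spectator modes.

The blue sideband can be cancelled by a further dark resonance [5], by Stark-shift or magnetic-gradient couplings [6], or in other four-level configurations [7,8]. These cancellations hold at one mode frequency and to leading order in $\eta$. Corrections of order $\eta^2$ can exceed the leading term even in ordinary EIT cooling [9]. Recent theories describe high temperature [10], strong coupling [11] and high intensity [12], but do not remove the residual scattering. In particular, the dark polarons of Ref. [12] decouple from the lasers to all orders, yet the trap turns them bright. Older proposals for large $\eta$ use resolved sidebands or tailored intensity profiles [13].

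Here we remove the residual scattering for any number of modes and to all orders in $\eta$. We call the method phase-matched EIT cooling. Three of its ingredients are known:

- a dark resonance on the blue sideband [5], which Ref. [7] obtains by microwave dressing;
- the polaron transformation [12];
- the N-shaped level scheme with Doppler-free beam geometry, studied for classical motion by Champenois, Morigi and Eschner [14].

The new observation is that, with suitable detunings, phase matching terminates the phonon expansion of the dark state in the polaron frame. To our knowledge, no running-wave cooling scheme was previously known to have a unique exact dark state.

Section II defines the model. Section III shows why EIT and D-EIT have no such state and constructs ours. Section IV treats cooling rates and convergence, with the longer proofs in the Appendices. Section V applies the results to $^{40}$Ca$^+$, and Sec. VI concludes. All results are analytical.

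## II. Setup

One ion of a harmonically confined crystal is illuminated. With $\hbar=1$, its position, the motional Hamiltonian and the phonon number are

$$
\mathbf r=\sum_{m=1}^M\mathbf u_m(b_m+b_m^\dagger),\qquad H_0=\sum_m\nu_mb_m^\dagger b_m,\qquad N=\sum_mb_m^\dagger b_m ,
$$

where $0<\nu_1<\dots<\nu_M$.

Two stable levels $|S\rangle,|D\rangle$ and a decaying level $|P\rangle$ form a $\Lambda$ system. A third beam couples $|S\rangle$ to $J\ge M$ metastable levels $|Q_j\rangle$, whose decay we neglect. In the rotating frame,

$$
\begin{aligned}
H={}&H_0+\delta|S\rangle\langle S|-\Delta|P\rangle\langle P|+\sum_j\epsilon_j|Q_j\rangle\langle Q_j|\\
&+\Big(\sum_{a=S,D}g_ae^{i\mathbf k_a\cdot\mathbf r}|P\rangle\langle a|+\sum_jg_je^{i\boldsymbol\kappa\cdot\mathbf r}|Q_j\rangle\langle S|+{\rm H.c.}\Big).
\end{aligned}\tag{1}
$$

The couplings $g>0$ are half the Rabi frequencies. We assume $\eta_m=\boldsymbol\kappa\cdot\mathbf u_m\ne0$ for every mode and write $E_R=\sum_m\eta_m^2\nu_m$.

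The master equation is

$$
\dot\rho=\mathcal L\rho=-i(H_{\rm eff}\rho-\rho H_{\rm eff}^\dagger)+\mathcal J\rho,\qquad H_{\rm eff}=H-i\gamma|P\rangle\langle P|, \tag{2}
$$

$$
\mathcal J\rho=\sum_{a=S,D}2\gamma_a\int d\mu_a(\mathbf q)\,L_{a\mathbf q}\,\rho\, L_{a\mathbf q}^\dagger,\qquad L_{a\mathbf q}=e^{-i\mathbf q\cdot\mathbf r}|a\rangle\langle P| .
$$

Here $\gamma_a>0$ and $\gamma=\gamma_S+\gamma_D$. The emission pattern $\mu_a$ is a probability distribution whose support is the sphere $|\mathbf q|=|\mathbf k_a|$. The exponentials are kept in full and the Fock space is not truncated.

A *dark state* is an eigenvector of $H$, including the motion, with no component in a decaying level. A stationary state that emits no photons commutes with $H$ and is therefore a mixture of dark states.

## III. Cooling schemes

### A. EIT and D-EIT cooling

Consider any time-independent scheme with finitely many levels and plane waves, in which every wave connects stable levels to decaying ones. Position-independent couplings among the stable levels are allowed. This class contains the schemes of Refs. [1–3,5,7]. *No scheme in it has a unique dark state.*

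To see this, let $\Phi$ be dark. It is an eigenvector of $H_0+h_g$, where $h_g$ is the constant Hamiltonian of the stable levels. It therefore contains finitely many Fock states, and its wave function is a polynomial times a Gaussian.

The absence of excitation reads $\sum_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}C_{\mathbf k}\Phi=0$, where the internal operator $C_{\mathbf k}$ collects all waves with the same $\mathbf k\cdot\mathbf r$. Distinct exponentials are linearly independent over the polynomials, so $C_{\mathbf k}\Phi=0$ for each $\mathbf k$.

Each nonzero Fock component of $\Phi$ is thus an eigenvector of $h_g$ annihilated by every $C_{\mathbf k}$. Its product with any Fock state is dark. Such a scheme therefore either scatters photons in every stationary state, or has dark states of arbitrarily high motional energy.

### B. Phase-matched EIT cooling

Equation (1) escapes this argument because the third beam transfers momentum between stable levels. We impose

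$$
\boldsymbol\kappa=\mathbf k_S-\mathbf k_D,\qquad \epsilon_m=-\nu_m\ \ (m\le M),\qquad \delta=\delta_0-E_R,\quad \delta_0=\sum_j\frac{g_j^2}{\epsilon_j}. \tag{3}
$$

The choice $J=M$ suffices. If further levels are present, we require that all $\epsilon_j$ be distinct and that none equal $0$ or one of the $+\nu_m$.

**Theorem 1.** *Under these conditions, for any values of the remaining parameters, the only dark state is*

$$
|\Psi\rangle=\frac1{\sqrt Z}\Big[|S\rangle e^{-i\boldsymbol\kappa\cdot\mathbf r}-\frac{g_S}{g_D}|D\rangle-\sum_j\frac{g_j}{\epsilon_j}|Q_j\rangle+i\sum_{m=1}^M\frac{\eta_m\nu_m}{g_m}|Q_m\rangle b_m^\dagger\Big]|0\rangle , \tag{4}
$$

*and $H\Psi=0$. Here $|0\rangle$ is the motional ground state and*

$$
Z=Z_0+\sum_m\frac{\eta_m^2\nu_m^2}{g_m^2},\qquad Z_0=1+\frac{g_S^2}{g_D^2}+\sum_j\frac{g_j^2}{\epsilon_j^2}.
$$

*Proof.* Take a vector with motional components $\psi_P=0$, $\psi_S=e^{-i\boldsymbol\kappa\cdot\mathbf r}\phi$, $\psi_D$ and $\psi_j$. We use the exact identity

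$$
e^{i\boldsymbol\kappa\cdot\mathbf r}H_0e^{-i\boldsymbol\kappa\cdot\mathbf r}=H_0+E_R+i\sum_m\eta_m\nu_m(b_m-b_m^\dagger).
$$

By Eq. (3), the $P$, $D$, $Q_j$ and $S$ components of $H\psi=E\psi$ are

$$
\begin{aligned}
&g_S\phi+g_D\psi_D=0,\qquad (H_0-E)\psi_D=0,\qquad (H_0+\epsilon_j-E)\psi_j=-g_j\phi,\\
&\Big[H_0-E+\delta_0+i\sum_m\eta_m\nu_m(b_m-b_m^\dagger)\Big]\phi+\sum_jg_j\psi_j=0 .
\end{aligned}
$$

The first three equations hold precisely when $\psi_D=-g_S\phi/g_D$, $H_0\phi=E\phi$, and $\psi_j=-g_j\phi/\epsilon_j+\chi_j$ with $H_0\chi_j=(E-\epsilon_j)\chi_j$. The last equation then becomes

$$
i\sum_m\eta_m\nu_m(b_m-b_m^\dagger)\phi+\sum_jg_j\chi_j=0. \tag{5}
$$

The only term of Eq. (5) with motional energy $E-\nu_m$ is the one containing $b_m\phi$. Hence $b_m\phi=0$ for all $m$, and $\phi$ is a multiple of $|0\rangle$.

Projecting onto the energy $E-\epsilon_j$ gives $g_j\chi_j=i\eta_j\nu_jb_j^\dagger\phi$ for $j\le M$, and $\chi_j=0$ otherwise. If $\phi=0$ the whole vector vanishes. If $\phi=|0\rangle$, then $E=0$, all equations are satisfied, and the vector is Eq. (4). ∎

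Physically, the $S$ component is a ground state that has received a momentum kick. In the kicked frame the trap generates exactly one phonon from it. The one-phonon component of $Q_m$ feeds the opposite amplitude into $S$. Phase matching leaves the $Q$ levels without a kick, so they generate no further phonons.

The occupations in $\Psi$ are exactly

$$
n_{{\rm ss},m}=\frac{\eta_m^2}{Z}\Big(1+\frac{\nu_m^2}{g_m^2}\Big). \tag{6}
$$

They do not depend on $\gamma$ or $\Delta$, and they vanish as $g_D/g_S\to0$ at fixed $\eta_m$. This excitation carries no entropy and can be removed, as shown in Sec. IV B.

## IV. Theory

### A. Lamb-Dicke theory

Let $h$ be the internal part of Eq. (1) at $\mathbf r=0$ and $\delta=\delta_0$, and let $h_{\rm eff}=h-i\gamma|P\rangle\langle P|$. The dark state of the ion at rest is

$$
|d\rangle=Z_0^{-1/2}\Big(|S\rangle-\frac{g_S}{g_D}|D\rangle-\sum_j\frac{g_j}{\epsilon_j}|Q_j\rangle\Big).
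$$

We call the range of $\Pi=1-|d\rangle\langle d|$ the bright space.

On the bright space $h_{\rm eff}$ has no real eigenvalue. An eigenvector with real eigenvalue has no $P$ component. If its $D$ component is nonzero, the eigenvalue is zero and the vector is proportional to $|d\rangle$. Otherwise its $S$ component vanishes too, and so do its $Q_j$ components, because the $\epsilon_j$ are distinct. Thus $\mathcal G(\omega)=(\omega-h_{\rm eff})^{-1}$ exists on the bright space for all real $\omega$.

The coupling of first order in $\mathbf r$ is

$$
V=\sum_m i[K_m,h]\,(b_m+b_m^\dagger),\qquad K_m=(\mathbf k_D\cdot\mathbf u_m)|P\rangle\langle P|-\eta_m|S\rangle\langle S| .
$$

It acts on the dark state through the bright vectors

$$
|f_m\rangle=i[K_m,h]|d\rangle=i\eta_mZ_0^{-1/2}h_{\rm eff}|S\rangle .
$$

The cooling and heating rates [15], which are rederived in Appendix B, are

$$
A_{\mp,m}=-2\,{\rm Im}\langle f_m|\mathcal G(\pm\nu_m)|f_m\rangle=2\gamma|\langle P|\mathcal G(\pm\nu_m)|f_m\rangle|^2. \tag{7}
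$$

We use $(\omega-h_{\rm eff})^{-1}h_{\rm eff}=\omega(\omega-h_{\rm eff})^{-1}-1$ and eliminate $D$ and the $Q_j$. This leaves a $2\times2$ matrix with off-diagonal entries $-g_S$ and diagonal entries

$$
s(\omega)=\omega-\delta_0-\sum_j\frac{g_j^2}{\omega-\epsilon_j},\qquad p(\omega)=\omega+\Delta+i\gamma-\frac{g_D^2}{\omega}.
$$

Inverting it gives

$$
A_{\mp,m}=\frac{2\gamma\,\eta_m^2\nu_m^2\,g_S^2}{Z_0\,|s(\pm\nu_m)\,p(\pm\nu_m)-g_S^2|^2}. \tag{8}
$$

The function $s$ has a pole at every $-\nu_m$ and at none of the $+\nu_m$. Hence $A_{+,m}=0$ and $R_m\equiv A_{-,m}>0$ for all modes.

#### 1. One bright resonance per mode

With $J=2M$, the two bright resonances of D-EIT generalize to $M$. Choose numbers with

$$
z_M<-\nu_M<\dots<z_1<-\nu_1<0<\epsilon_{M+1}<\nu_1<\dots<\epsilon_{2M}<\nu_M ,
$$

and set

$$
s(\omega)=\omega\prod_{m=1}^M\frac{(\omega-z_m)(\omega-\nu_m)}{(\omega+\nu_m)(\omega-\epsilon_{M+m})}.
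$$

The zeros and poles interlace, so all residues are negative and define the values $-g_j^2$. The zero at the origin is the condition on $\delta_0$ in Eq. (3).

Equation (8) now gives $R_m=2\gamma\eta_m^2\nu_m^2/(Z_0g_S^2)$ for every mode. Lowering $g_S$ and $g_D$ in a fixed ratio raises all rates together, until weak coupling fails. The dark state remains exact.

#### 2. Number of levels

Consider any $n$-level scheme with a dark state at rest and with position dependence $e^{iKx}he^{-iKx}$. Here $K$ is diagonal and $x$ is one coordinate shared by the $M$ modes.

As above, the sideband amplitude into a decaying level $e$ is proportional to $\omega\langle e|\mathcal G(\omega)\Pi K|d\rangle$. The resolvent acts in $n-1$ dimensions and $\langle e|\Pi K|d\rangle=0$. The numerator of the matrix element therefore has degree at most $n-3$.

Cancelling $M$ blue sidebands while retaining any cooling thus requires $n\ge M+3$, even at leading order. Within this class, exactness costs no additional level.

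### B. Beyond the Lamb-Dicke limit

Let $F(t)=\langle\Psi|\rho(t)|\Psi\rangle$ and $\Theta=1-|\Psi\rangle\langle\Psi|$. The operators $H_{\rm eff}$, $H_{\rm eff}^\dagger$ and $L_{a\mathbf q}$ all annihilate $\Psi$. Expanding the evolution in the number of emitted photons therefore gives

$$
F(t)=F(0)+\langle\Psi|\,e^{t\mathcal L}[\Theta\rho(0)\Theta]\,|\Psi\rangle . \tag{9}
$$

Since any time can serve as the origin, $F$ never decreases.

#### 1. Steady state

**Theorem 2.** *Let $\mathbf k_S$ and $\mathbf k_D$ be non-parallel. For arbitrary Lamb-Dicke parameters, $|\Psi\rangle\langle\Psi|$ is the only stationary state of Eq. (2). For every initial state, $F(t)\to1$ unless $\langle N\rangle(t)\to\infty$.*

The proof is in Appendix A. The second alternative is runaway heating, which also limits the capture range of ordinary EIT cooling [10].

#### 2. Cooling dynamics

For small Lamb-Dicke parameters we can bound the probability of such an escape and obtain the speed of convergence. Scale all $\mathbf u_m$ by a common factor $\eta$, adjust $\delta$ according to Eq. (3), and keep everything else fixed. Then $R=\min_mR_m$ is proportional to $\eta^2$.

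**Theorem 3.** *Let $0<\varepsilon<1$, and let the initial state satisfy $\langle e^{\lambda N}\rangle<\infty$ for some $\lambda>0$, as every thermal state does. There are constants $C,c,\eta_0>0$ such that the solution of Eq. (2) obeys*

$$
1-F(t)\le C\,e^{-(1-\varepsilon)Rt}+C\,e^{-c/\eta^2} \tag{10}
$$

*for all $\eta<\eta_0$ and all $t\ge0$.*

The proof is in Appendix B. All modes may be hot initially, so the bound includes spectator-mode cross-talk, recoil and sidebands of every order. None of these leaves an error at any finite order in $\eta$. The constants depend on the fixed parameters, including $M$ and the mode spacings, and on $\varepsilon$ and the initial state.

#### 3. Transfer to the motional ground state

Starting from $\Psi$, lower $g_D$ linearly to zero in a time $T$, and put $\tau=t/T$. Conditions (3) do not involve $g_D$. The dark state $\Psi(\tau)$ therefore rotates smoothly into $-|D\rangle|0\rangle$, and $\Psi'=d\Psi/d\tau$ is orthogonal to $\Psi$.

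Any vector in the kernel of $H_{\rm eff}$ is dark, so the kernel is spanned by $\Psi(\tau)$. This remains true at $g_D=0$, where the equations in the proof of Theorem 1 give $\phi=\psi_j=0$ and $H_0\psi_D=0$.

As a bounded perturbation of $H_0$, the operator $H_{\rm eff}+|\Psi\rangle\langle\Psi|$ has discrete spectrum. Its kernel is trivial, so it has a bounded inverse that is smooth in $\tau$. Let $\chi$ be this inverse applied to $\Psi'$. Then $H_{\rm eff}\chi=\Psi'$ and

$$
(i\partial_t-H_{\rm eff})(\Psi+i\chi/T)=-\chi'/T^2 .
$$

The evolution without photon emission does not increase norms. It therefore follows $\Psi(\tau)$ to within $(2\max\|\chi\|+\max\|\chi'\|)/T$. This is the usual adiabatic argument for contractions [16].

The ion thus ends in $|D\rangle|0\rangle$ with probability $1-O(1/T)$, for any Lamb-Dicke parameters. Alternatively, a projective measurement that finds the ion in $|D\rangle$ leaves all modes exactly in their ground state.

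## V. Results for $^{40}$Ca$^+$

Take $S=S_{1/2}(m=-\tfrac12)$, $P=P_{1/2}(+\tfrac12)$ and $D=D_{3/2}(+\tfrac32)$, and let the $Q_j$ be sublevels of $D_{5/2}$. The lasers are at 397, 866 and 729 nm, the three that were phase-locked in Ref. [2]. Phase matching requires an angle of about $8^\circ$ between the 866 and 729 nm beams. The vectors $\mathbf k_S$ and $\mathbf k_D$ are then non-parallel.

If the 397 nm polarization is perpendicular to the magnetic field, $S$ and $D$ couple to no other sublevel of $P_{1/2}$. The quadrupole selection rules [17] offer two choices for the 729 nm beam.

- **Two arbitrary frequencies.** The beam runs along the field and carries two tones of opposite helicity. These couple $S$ separately to $m=+\tfrac12$ and $m=-\tfrac32$.
- **Three equally spaced frequencies.** A single tone runs at $45^\circ$ to the field and is polarized in the plane of beam and field. It drives only $\Delta m=0,\pm2$, and couples $S$ to $m=-\tfrac52,-\tfrac12,+\tfrac32$. The Zeeman spacing of these levels is matched to the mode spacing.

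In both cases no $Q_j$ couples to $S_{1/2}(+\tfrac12)$. Equation (4) therefore remains an exact dark state when all sublevels of $S_{1/2}$, $P_{1/2}$, $D_{3/2}$ and $D_{5/2}$ are included. Uniqueness and convergence have been proved here for the model of Sec. II.

For orientation, we evaluate the formulas of the five-level model for the trap of Ref. [2]. There $\nu_a/2\pi=0.905$ MHz, $\nu_r/2\pi\simeq2.55$ MHz and $2\gamma/2\pi=20.7$ MHz. With $\boldsymbol\kappa$ at equal angles to the trap axes, $\eta_a\simeq0.059$ and $\eta_r\simeq0.035$. We choose $(g_S,g_D,g_1,g_2,\Delta)/2\pi=(5,5,0.4,0.6,30)$ MHz.

Equation (8) gives $R_a\simeq7\times10^3\,{\rm s}^{-1}$ and $R_r\simeq5\times10^3\,{\rm s}^{-1}$. Equation (6) gives occupations of about $0.01$ before the final ramp.

The two radial modes of that trap differ by 12 kHz. If they share one level $Q_2$, tuned midway between them, the dark state is no longer exact, and Eq. (8) gives $A_+/A_-\approx4\times10^{-4}$. The background heating measured in Ref. [2] would add about $6\times10^{-3}$ quanta per mode, which is larger.

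**Table I.** Ideal performance of the cooling schemes.

| Scheme | Frequencies with cancelled blue sideband | Order in $\eta$ | Final state |
|---|---|---|---|
| EIT [1], D-EIT as demonstrated [2] | 0 | – | $n_{\rm ss}\simeq\gamma^2/4\Delta^2$ |
| Refs. [5–8] | 1 | leading | $n_{\rm ss}=O(\eta^2)$ |
| Phase-matched EIT | any $M$ | all | pure; $n\to0$ after a slow ramp |

## VI. Conclusion and outlook

One metastable level per mode, coupled by a phase-matched beam, gives EIT cooling an exact dark state of the ion and all $M$ modes. This state is the unique steady state at every coupling strength. It is not subject to the linewidth limit of D-EIT or to the higher-order scattering left by leading-order cancellation schemes.

Several limitations remain. We have not excluded runaway heating at large $\eta$, and we have not evaluated the constants in Eq. (10). The results concern one illuminated ion, as in sympathetic cooling. Micromotion, anharmonicity, laser noise, metastable decay and far-detuned levels lie outside the model. Cooling many modes exactly requires a metastable manifold whose levels can be coupled selectively. Whether an exact dark state exists when several ions are illuminated together is open.

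## Appendix A: Uniqueness of the steady state

In finite dimensions, a pure state is the unique steady state if no invariant subspace is orthogonal to it [18]. We establish this property in the untruncated space.

Put $U(t)=e^{-iH_{\rm eff}t}$ for $t\ge0$. Let $\mathcal N$ be the set of vectors that remain orthogonal to $\Psi$ under every finite product of the $U(t)$ and $L_{a\mathbf q}$. It is a closed invariant subspace. Let $\mathcal M$ be the closure of the set of $P$ components of its vectors. We show that $\mathcal N=\{0\}$.

*Momentum kicks.* For $\phi\in\mathcal M$ we have $|a\rangle e^{-i\mathbf q\cdot\mathbf r}\phi\in\mathcal N$. Hence $T_a(t)e^{-i\mathbf q\cdot\mathbf r}$ preserves $\mathcal M$, where

$$
T_a(t)=\langle P|U(t)|a\rangle=-ig_ae^{-iH_0t}\int_0^te^{i\mathbf k_a\cdot\mathbf r(t')}dt'+O(t^2). \tag{A1}
$$

Here $\mathbf r(t)=e^{iH_0t}\mathbf re^{-iH_0t}$. The remainder is $O(t^2)$ in operator norm, because $H_{\rm eff}-H_0$ is bounded. Dividing by $t$ and letting $t\to0$ shows that $e^{i(\mathbf k_a-\mathbf q)\cdot\mathbf r}$ preserves $\mathcal M$.

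Sums of $n\ge2$ vectors $\mathbf k_a-\mathbf q$ fill the ball of radius $n|\mathbf k_a|$ centered at $n\mathbf k_a$. These balls cover the half-space $\mathbf p\cdot\mathbf k_a>0$. The half-spaces for $a=S$ and $a=D$ have non-parallel normals, so their sum is $\mathbb R^3$. Thus every $e^{i\mathbf p\cdot\mathbf r}$ preserves $\mathcal M$, and so does $T_S(t)$.

*All displacements.* Consider the Hermitian linear combinations $Y$ of the $b_m,b_m^\dagger$ for which $e^{ixY}$ preserves $\mathcal M$ for all real $x$. They form a real vector space containing $\boldsymbol\kappa\cdot\mathbf r$. We claim that with $Y$ it contains $\dot Y=i[H_0,Y]$.

The operator $t^{-1}e^{-iY/t}T_S(t)e^{iY/t}$ preserves $\mathcal M$. Define the real function $\varphi(t)=-i[Y,\mathbf k_S\cdot\mathbf r(t)]$. By Eq. (A1) and the Weyl relations, this operator equals, up to a scalar phase,

$$
g_S\,e^{-iH_0t}\,e^{-i[Y(t)-Y]/t}\;\frac1t\int_0^te^{i[\varphi(t')-\varphi(0)]/t}\,e^{i\mathbf k_S\cdot\mathbf r(t')}dt'+O(t).
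$$

As $t\to0$ this expression converges strongly to

$$
g_S\,e^{-i\dot Y}e^{i\mathbf k_S\cdot\mathbf r}\int_0^1e^{ix\dot\varphi(0)}dx .
$$

The integral is nonzero for all sufficiently small multiples of $Y$, of either sign. Taking powers proves the claim.

The frequencies are distinct and $\eta_m\neq0$, so the time derivatives of $\boldsymbol\kappa\cdot\mathbf r$ span all quadratures. Hence all displacement operators preserve $\mathcal M$, which is then either zero or the whole motional space. The second case is impossible, because $|D\rangle\mathcal M\subset\mathcal N$ is orthogonal to $\Psi$. Therefore $\mathcal M=\{0\}$.

*Conclusion.* No vector of $\mathcal N$ ever acquires a $P$ component, so $U(t)=e^{-iHt}$ on $\mathcal N$. The spectrum of $H$ is discrete. Time averages of $e^{iEt}U(t)\psi$ show that every spectral component of $\psi\in\mathcal N$ lies in $\mathcal N$. Such a component is dark and orthogonal to $\Psi$, so it vanishes by Theorem 1. Thus $\mathcal N=\{0\}$.

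Now let $\rho_*$ be a state for which $F$ stays constant. The last term of Eq. (9) is a sum of integrals of continuous nonnegative functions over emission times and directions. It vanishes for all $t$ only if $\Theta\rho_*\Theta$ is supported in $\mathcal N$. Hence $\rho_*=|\Psi\rangle\langle\Psi|$. This applies in particular to any stationary state.

Finally, suppose that $\langle N\rangle$ stays bounded along some sequence $t_n\to\infty$. States of bounded mean phonon number form a compact set in trace norm, so a subsequence of $\rho(t_n)$ has a limit $\rho_*$. Since $F(t)$ converges, the fidelity is constant when the evolution starts from $\rho_*$. Therefore $\lim_{t\to\infty}F(t)=1$. ∎

## Appendix B: Convergence of the master equation

We construct a Lyapunov operator by the perturbed test function method, familiar from classical stochastic averaging [19]. We may assume that $\lambda\le1$ and that $\varepsilon$ and $\eta$ are small. Positive constants $C,c$ may change from line to line. They do not depend on $\eta$, $t$ or the weight $w$ introduced next.

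### 1. Weighted estimates

A *weight* is a positive sequence with $w(0)=1$ and $|\ln w(n+1)-\ln w(n)|\le\lambda$ that is constant for $n\ge\eta^{-2}$. Define

$$
w=w(N),\qquad G=\sum_{n=0}^{N-1}w(n),\qquad \xi=\eta\sqrt{N+1},\qquad B_m=wb_m .
$$

Then $[b_m,G]=B_m$ and $[b_m^\dagger,G]=-B_m^\dagger$.

Let $v=(N+1)^xw^{\pm1/2}$ with $x$ a fixed real number. Neighboring values of $v$ have bounded ratios, so $\|vb_m\psi\|$ and $\|vb_m^\dagger\psi\|$ are at most $C\|v\sqrt{N+1}\,\psi\|$.

Because $w$ varies only for $n<\eta^{-2}$, we also have $\eta\sqrt{n+1}\,|v(n+1)^2-v(n)^2|\le Cv(n)^2$. This gives $\pm i[\mathbf q\cdot\mathbf r,v^2]\le Cv^2$ for bounded $\mathbf q$. By Gronwall's inequality, $\|ve^{i\mathbf q\cdot\mathbf r}\psi\|\le C\|v\psi\|$.

An operator has *order $k$* if it is a finite sum or an average of products, each consisting of:

- one factor $w$;
- $k$ factors from $\eta b_m$, $\eta b_m^\dagger$, $\eta$;
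- a bounded number of exponentials $e^{i\mathbf q\cdot\mathbf r}$ and bounded internal operators.

Applying the preceding estimates factor by factor, an operator $O$ of order $k$ satisfies

$$
|\langle\phi|O|\psi\rangle|\le C\,\|\xi^xw^{1/2}\phi\|\,\|\xi^{k-x}w^{1/2}\psi\|,\qquad0\le x\le k. \tag{B1}
$$

Taylor remainders of exponentials are written in integral form and counted in the same way. The operator $G$ enters $\mathcal L^\dagger G$ only through

$$
[e^{i\mathbf q\cdot\mathbf r},G]=\int_0^1e^{ix\mathbf q\cdot\mathbf r}\,i[\mathbf q\cdot\mathbf r,G]\,e^{i(1-x)\mathbf q\cdot\mathbf r}dx, \tag{B2}
$$

which has order 1.

Split operators into bright, mixed and dark blocks using $\Pi$ and $|d\rangle\langle d|$. Call a Hermitian operator $\mathcal E$ *negligible* if its bright block consists of terms of order 1 or 2, its mixed blocks have order 2, and its dark block has order 3. Equation (B1), with $x=\frac12$ on the bright side of the mixed blocks, gives

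$$
\pm\mathcal E\le C(\xi+\xi^2)(\Pi+\xi^2)\,w . \tag{B3}
$$

We write $\doteq$ for equality up to negligible operators.

The jump operators and $H_{\rm eff}-H_0$ are bounded in every polynomially weighted norm. The Dyson series therefore keeps all moments of $N$ finite, which justifies the differentiations below. Equation (B2) with $(N+1)^2$ in place of $G$ gives $\mathcal L^\dagger(N+1)^2\le C(N+1)^{3/2}$, and hence

$$
\langle(N+1)^2\rangle(t)\le C(1+t)^4. \tag{B4}
$$

### 2. The Lyapunov operator

The dissipative part of $\mathcal L^\dagger G$ lies in the bright block and has order 1. The only position dependence of $\langle d|H|d\rangle$ outside $H_0$ is a multiple of $\cos\boldsymbol\kappa\cdot\mathbf r$. Expanding Eq. (B2) therefore gives

$$
\mathcal L^\dagger G\doteq\Big[i\sum_m(B_m-B_m^\dagger)|f_m\rangle\langle d|+{\rm H.c.}\Big]+O_1|d\rangle\langle d| .
$$

Here $O_1\propto i[(\boldsymbol\kappa\cdot\mathbf r)^2,G]$ is a sum of monomials of order 2 that change $N$ by $\pm2$.

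To cancel the bracket, define the order-1 operator

$$
W_1=\sum_m\Big[B_m\,\mathcal G(\nu_m)^\dagger-B_m^\dagger\,\mathcal G(-\nu_m)^\dagger\Big]|f_m\rangle\langle d|+{\rm H.c.}
$$

Since $[H_0,B_m]=-\nu_mB_m$, the expression $i(H_0+h_{\rm eff}^\dagger)W_1-iW_1(H_0+h_{\rm eff})$ equals minus the bracket. The term $\mathcal J^\dagger W_1$ is negligible.

The remaining term $i[H-H_0-h,W_1]$ has order 2, so only its dark block matters. Up to order 3, this block is

$$
i\sum_{l,m}(b_l+b_l^\dagger)\Big[B_m\langle f_l|\mathcal G(\nu_m)^\dagger|f_m\rangle-B_m^\dagger\langle f_l|\mathcal G(-\nu_m)^\dagger|f_m\rangle\Big]+{\rm H.c.}
$$

The monomials that commute with $H_0$ are $b_m^\dagger B_m$ and $b_mB_m^\dagger$. By Eq. (7) they contribute

$$
-\sum_mA_{-,m}\,b_m^\dagger b_m\,w(N-1)+\sum_mA_{+,m}\,b_mb_m^\dagger\,w\ \le\ -RN\,w(N-1),
$$

where we used $A_{+,m}=0$.

Every other monomial $O$, including those in $O_1$, satisfies $[H_0,O]=\omega_OO$. The frequency $\omega_O$ is $\pm(\nu_l+\nu_m)$, or $\nu_l-\nu_m$ with $l\ne m$, and is therefore nonzero. These monomials are cancelled by $i[H_0,W_2]$, where

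$$
W_2=\sum_O\frac{iO}{\omega_O}\,|d\rangle\langle d|
$$

is Hermitian and has order 2. The rest of $\mathcal L^\dagger W_2$ is negligible.

It remains to control the bright block. Let $\mathcal L_0$ be the internal generator of the ion at rest, and put

$$
X_0=\int_0^\infty e^{ih_{\rm eff}^\dagger t}\,\Pi\, e^{-ih_{\rm eff}t}dt .
$$

The integral converges by Sec. IV A. Directly,

$$
\mathcal L_0^\dagger X_0=-\Pi+c_1|P\rangle\langle P|,\qquad \mathcal L_0^\dagger\Pi=-c_2|P\rangle\langle P| ,
$$

with $c_1\ge0$ and $c_2=2\sum_a\gamma_a|\langle a|d\rangle|^2>0$. Thus $X=X_0+(c_1/c_2)\Pi$ satisfies $\mathcal L_0^\dagger X=-\Pi$ and $c\Pi\le X\le C\Pi$.

The operator $\mathcal L^\dagger(wX)+w\Pi$ has order 1 and no dark block. Its bright block is negligible. By Eq. (B1), its mixed blocks are bounded by $\frac12\Pi w+C_1\xi^2w$ for some constant $C_1$.

For $0<\alpha\le1$ we set $W=G+W_1+W_2+\alpha wX$ and obtain

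$$
\mathcal L^\dagger W\le-RNw(N-1)-\frac\alpha2\Pi w+C_1\alpha\,\xi^2w+C(\xi+\xi^2)(\Pi+\xi^2)w . \tag{B5}
$$

### 3. Removal of the dark state

Because $\Psi$ is exactly dark, $\sigma=\Theta\rho\Theta$ obeys the closed equation

$$
\dot\sigma=-i(H_{\rm eff}\sigma-\sigma H_{\rm eff}^\dagger)+\Theta(\mathcal J\sigma)\Theta,\qquad {\rm Tr}\,\sigma=1-F .
$$

Writing $\langle O\rangle_\sigma={\rm Tr}(O\sigma)$, we have

$$
\frac d{dt}\langle W\rangle_\sigma=\big\langle\mathcal L^\dagger W-\mathcal J^\dagger(W-\Theta W\Theta)\big\rangle_\sigma .
$$

Both $G$ and $X$ annihilate $|d\rangle|0\rangle$. By Eq. (4), $\|e^{xN}(\Psi-|d\rangle|0\rangle)\|=O(\eta)$ for every fixed $x$. Hence $\|w^{-1/2}W\Psi\|\le C\eta$ and $\|w^{-1/2}\Psi\|\le C$.

It follows that $\pm(W-\Theta W\Theta)\le C\eta w$, so the extra jump term is bounded by $C\xi\Pi w$. After enlarging $C$, the right side of Eq. (B5) bounds the derivative of $\langle W\rangle$ in $\sigma$ as well as in $\rho$.

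### 4. Choice of weights

Let $\ell=\lfloor\theta/\eta^2\rfloor$ with $0<\theta\le\frac13$. We use the two weights

$$
w_1(n)=\exp\big(\lambda\max\{\min(n,2\ell-n),-\ell\}\big),\qquad w_2=\min(1,w_1).
$$

Both take their minimum value $e^{-\lambda\ell}$ for $n\ge3\ell$. Let $P_0=|0\rangle\langle0|$.

For $N\ge1$ we have $\xi^2w\le2e\,\eta^2Nw(N-1)$. Since $R\propto\eta^2$, we can fix $\alpha$, independently of $\eta$, so that

$$
(C_1+1)\alpha\,\xi^2w\le\varepsilon RNw(N-1)+RP_0 .
$$

Next fix $\theta$ so small that the factor $C(\xi+\xi^2)$ in Eq. (B5) is at most $\alpha/4$ for $N\le3\ell$. For both weights, and in both $\rho$ and $\sigma$, this gives

$$
\frac d{dt}\langle W\rangle\le\Big\langle-(1-\varepsilon)RNw(N-1)-\frac\alpha4\Pi w+RP_0+Ce^{-\lambda\ell}(N+1)^2\Big\rangle. \tag{B6}
$$

We also need to compare $W$ with $G$. Equation (B1) gives $\pm(W_1+W_2)\le\frac\alpha2wX+C\alpha^{-1}\xi^2w$. For $1\le N\le3\ell$ we have $\xi^2\le4\theta$ and $G\ge w/e$. For $N>3\ell$ we have $G\ge Nw$. Decreasing $\theta$ if necessary, we find

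$$
(1-\varepsilon)G+c\,\Pi w-C\eta^2P_0\le W\le(1+\varepsilon)G+C\,\Pi w+C\eta^2P_0 . \tag{B7}
$$

### 5. High phonon numbers

Let $t\le\eta^{-4}$, and use $w_1$ and $\rho$. The assumption on the initial state gives $\langle W\rangle(0)\le C$. Equations (B4) and (B6) give $d\langle W\rangle/dt\le C$. By Eq. (B7), $\langle G\rangle\le C\eta^{-4}$.

Since $G\ge e^{\lambda\ell}$ for $N>\ell$, the probability of $N>2\ell$ is at most $C\eta^{-4}e^{-\lambda\ell}$.

Moreover $\sigma\le2\rho+2|\Psi\rangle\langle\Psi|$, and the phonon distribution of $\Psi$ has a Poisson tail. Put $\zeta=e^{-\lambda\ell/3}$. The Cauchy-Schwarz inequality and Eq. (B4) then give

$$
\langle N\,\mathbb 1_{N>2\ell}\rangle_\sigma+e^{-\lambda\ell}\langle(N+1)^2\rangle_\sigma\le C\zeta . \tag{B8}
$$

### 6. Decay

Now use $w_2$ and $\sigma$. For this weight, $Nw(N-1)\ge G-N\,\mathbb 1_{N>2\ell}$.

Since $\|\Theta|d\rangle|0\rangle\|=O(\eta)$, we have $\langle P_0\rangle_\sigma\le\langle\Pi w\rangle_\sigma+C\eta^2\,{\rm Tr}\,\sigma$. Together with $1\le G+P_0$, this yields

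$$
{\rm Tr}\,\sigma\le2\langle G+\Pi w\rangle_\sigma,\qquad\langle P_0\rangle_\sigma\le2\langle\Pi w\rangle_\sigma+C\eta^2\langle G\rangle_\sigma .
$$

Put $y=\langle W\rangle_\sigma$. For small $\eta$, Eqs. (B6)–(B8) now give

$$
c\,{\rm Tr}\,\sigma\le y\le(1+2\varepsilon)\langle G\rangle_\sigma+C\langle\Pi w\rangle_\sigma ,
$$

$$
\dot y\le-(1-2\varepsilon)R\langle G\rangle_\sigma-\frac\alpha8\langle\Pi w\rangle_\sigma+C\zeta\le-(1-4\varepsilon)Ry+C\zeta .
$$

Since $y(0)\le C$, it follows that

$$
1-F(t)\le Ce^{-(1-4\varepsilon)Rt}+C\zeta/R\qquad(t\le\eta^{-4}).
$$

The second term is at most $Ce^{-c/\eta^2}$, and so is the first at $t=\eta^{-4}$. Because $F$ never decreases, the bound extends to all later times. Renaming $4\varepsilon$ as $\varepsilon$ proves Eq. (10). ∎
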